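\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sf}{\mathbb S}
\newcommand{\one}{\mathbf 1}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ef}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Orbifold GW/Kronecker correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
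\maketitle

\begin{abstract}
The refined GW/Kronecker correspondence of Reineke and Weist is extended to orbifold blow-ups, in all curve classes and all genera. An orbifold point of order $r$ corresponds to an $r$-cycle in an automorphism of the quiver, and Betti numbers of quiver moduli are replaced by traces of this automorphism. We deduce a determinantal formula for factorizations in the tropical vertex, with arbitrary incoming functions and directions, in terms of the intersection cohomology of toric quiver moduli.
\end{abstract}

\section{Introduction}

The GW/Kronecker correspondence \cite{GP} compares two solutions of one factorization problem in the tropical vertex group. One counts rational curves on blow-ups of toric surfaces \cite{GPS}, and the other uses moduli spaces of quiver representations \cite{RePoisson}. Reineke and Weist \cite{RW} established its refined form, for the commutator attached to the functions $\prod_k(1+s_kx)$ and $\prod_l(1+t_ly)$. They showed that the Gromov-Witten invariants are equivalent to the Euler characteristics of framed moduli of complete bipartite quivers \cite[Theorem 6.1]{RW}. The invariants are tied to the Euler characteristics of unframed moduli by functional equations \cite[Theorem 7.1]{RW}, and equal them in the coprime case \cite[Corollary 9.1]{RW}.

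The Gromov-Witten side reaches further. The full commutator formula \cite[Theorem 5.6]{GPS} allows factors $1+sx^r$ of any level $r$, which correspond to orbifold blow-ups. The quivers with level structure of \cite[Section 13]{RW} produce the factors $(1+sx^r)^r$ instead, and the reason for this mismatch is left open there.

The correspondence has since been extended by Bousseau \cite[Section 8.5]{Bou} to all genera and to acyclic quivers whose antisymmetrized Euler form has rank two. Arg\"uz and Bousseau \cite{ArB} extended it in genus zero to cluster varieties of higher dimension. These results concern ordinary blow-ups. For orbifold blow-ups, \cite{Bou} computes the invariants of all genera by a quantum factorization, and Burcroff, Lee and Mou \cite{BLM} give a combinatorial formula for the general classical commutator. If all levels are equal, a change of lattice leads back to an ordinary quiver; see \cite{BC} for an instance. We know of no correspondence with quiver moduli for general levels.

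In this paper we prove such a correspondence. The missing ingredient is an automorphism. We represent a point of level $r$ by $r$ ordinary vertices, permuted cyclically by an automorphism $\sigma$ of the quiver. For a coprime class with quiver moduli space $M$, the result reads
\[
N_0=\chi(M^\sigma),\qquad
\sum_{g\geq0}N_g\hbar^{2g-1}=\frac{\sum_k\tr(\sigma|H^k(M))\,v^{\dim M-k}}{2\sin(\hbar/2)},\qquad v=e^{\sqrt{-1}\hbar/2}.
\]

Sections \ref{tv} and \ref{qa} set up the two sides, and Section \ref{wc} proves the wall-crossing formula for traces. The main results are in Section \ref{main}. Theorem \ref{framed} is the orbifold correspondence for framed moduli, and Theorem \ref{allgenus} treats all classes and all genera by means of intersection cohomology. For $\sigma=1$ they reduce to the theorems of Reineke--Weist and of Bousseau. Conversely, the orbifold invariants determine the intersection cohomology of the quiver moduli as a representation of the symmetry group (Corollary \ref{converse}).

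In Section \ref{fix} we describe the fixed loci by moduli of a second quiver. This gives the orbifold form of the functional equations (Theorem \ref{fe}) and, in Section \ref{cop}, of the coprime equality.

Section \ref{gen} assembles all levels into one identity of symmetric functions. The commutator attached to two arbitrary functions is then given by characteristic polynomials, on representations built from the toric varieties of transportation polytopes (Corollary \ref{det}). Up to this point the incoming directions lie in a half-plane, which makes the quiver acyclic. Section \ref{arb} removes this assumption (Theorem \ref{alldir}). In that generality the answer is an iterated construction from toric quiver moduli, and we do not obtain a single moduli space. Section \ref{exs} contains examples.

Several ideas are borrowed. Unfolding by an automorphism is standard in the theory of quantum groups \cite{Lu}, and was applied to scattering diagrams in \cite{Zh,CMQ}. Covering formulas for free actions are studied in \cite{ACFM}. The second quiver is that of Reiten and Riedtmann \cite{RR}, and fixed loci of quiver automorphisms are studied in \cite{HL,HS}. Section \ref{wc} follows \cite{ReHNS,ER,RePoisson}, and intersection cohomology enters through \cite{MeR,DM}. Theorem \ref{ab} is a form of abelianization. Its first assertion goes back to \cite{ES} in the smooth case; for relatives see \cite{MPS,RSW,MoR,RRT}. The perturbation in Section \ref{arb} comes from \cite{GPS}, and is used to prove positivity in \cite{GHKK,DMa,BLM}.

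\section{The tropical vertex and orbifold Gromov-Witten invariants}\label{tv}

Write $(a,b)\wedge(a',b')=ab'-a'b$. We fix primitive vectors $m_1,\dots,m_n\in\Z^2$, not necessarily distinct, and \emph{levels} $r_1,\dots,r_n\geq1$. For $d\in\N^n$ put $m(d)=\sum_ir_id_im_i$, and let $k(d)$ be the greatest common divisor of its coordinates. For primitive $m$, let $\Lambda_m$ be the set of $d$ with $m(d)\in\Z_{>0}m$.

We work in the quantum torus over $\Q((v^{-1}))$ with relations $z^mz^{m'}=v^{m\wedge m'}z^{m+m'}$, and adjoin central formal variables $s_1,\dots,s_n$. Put $Z^d=s^dz^{m(d)}$ and
\[
E_i=\exp\sum_{\ell\geq1}\frac{(-1)^{\ell-1}}{\ell}\,\frac{s_i^\ell z^{\ell r_im_i}}{v^{\ell r_i}-v^{-\ell r_i}},\qquad
F_m=\exp\sum_{d\in\Lambda_m}h_dZ^d .
\]
The coefficients $h_d\in\Q(v)$, for $m(d)\neq0$, are defined by the following \emph{consistency condition}. Place $E_i^{-1}$ on the ray through $-m_i$ and $F_m$ on the ray through $m$. Then the product of all these elements in clockwise order is required to be central. Its coefficient of $Z^d$ is $h_d$ plus an expression in the $h_{d'}$ with $d'<d$, so the $h_d$ exist and are unique. If the $m_i$ lie in an open half-plane and are numbered counterclockwise, the condition reads
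\begin{equation}\label{fact}
E_1\cdots E_n=\prod_{m\text{ clockwise}}F_m .
\end{equation}

Take a toric surface whose fan contains the rays through the $-m_i$, and choose distinct points in the interiors of the corresponding divisors. At the $i$-th point, blow up the subscheme of length $r_i$ of the divisor, and regard the resulting $A_{r_i-1}$-singularity as an orbifold point. Each $d$ with $m(d)\neq0$ determines a curve class having intersection number $d_i$ with the $i$-th exceptional curve. Consider genus $g$ stable log maps in this class with a single boundary contact, in the direction $m(d)$ and of order $k(d)$. Let $N_g[d]$ be the integral of $(-1)^g\lambda_g$ over their virtual class, and put $N[d]=N_0[d]$. See \cite[Section 5]{GPS} and \cite[Section 2]{Bou} for the construction.

\begin{thm}[{\cite[Theorem 3.2]{Bou}; genus zero is due to \cite{GPS}}]\label{GW}
For $v=e^{\sqrt{-1}\hbar/2}$ we have
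\[
\sum_{g\geq0}N_g[d]\hbar^{2g-1}=\sqrt{-1}\,h_d .
\]
In particular, $N[d]=\lim_{v\to1}(v-v^{-1})h_d$.
\end{thm}

Let $T_{m,f}$ be the automorphism $z^{m'}\mapsto z^{m'}f^{m\wedge m'}$ of the commutative torus, where $z^{(a,b)}=x^ay^b$. As $v\to1$, conjugation by $E_i$ tends to $T_{m_i,1+s_iz^{r_im_i}}$, and conjugation by $F_m$ tends to $T_{m,f_m}$, with
\begin{equation}\label{classical}
\log f_m=\sum_{d\in\Lambda_m}k(d)N[d]Z^d .
\end{equation}
We speak of the \emph{bipartite case} if every $m_i$ is $(1,0)$ or $(0,1)$. Then the limit of (\ref{fact}) is the full commutator formula of \cite{GPS}. The numbers $r_id_i$ are the parts of a pair of graded partitions, and $N[d]$ is the invariant $N_{(a,b)}[(\mathbf G_1,\mathbf G_2)]$ of \cite[Section 13]{RW}.

\section{Quivers with automorphism}\label{qa}

Until the end of Section \ref{gen}, the $m_i$ lie in an open half-plane and are numbered counterclockwise. Their primitivity is needed only for Theorem \ref{GW}. All statements relating the $h_d$ of (\ref{fact}) to quiver moduli hold without it.

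The quiver $Q$ has vertices $(i,\alpha)$ for $1\leq i\leq n$ and $\alpha\in\Z/r_i$. For $i<j$ it has $m_i\wedge m_j$ numbered arrows from each $(j,\alpha')$ to each $(i,\alpha)$. In the bipartite case, $Q$ is a complete bipartite quiver. We call $m_i$ the vector of $(i,\alpha)$. A \emph{symmetry} of $Q$ is a permutation of the vertices preserving their vectors; it acts on the arrows by preserving their numbers. We single out the symmetry
\[
\sigma(i,\alpha)=(i,\alpha+1),
\]
and identify $d\in\N^n$ with the $\sigma$-invariant dimension vector having entry $d_i$ at $(i,\alpha)$. For any dimension vector $e$ put $m(e)=\sum e_{i,\alpha}m_i$. The Euler form $\ef e{e'}=\sum_pe_pe'_p-\sum_{p\to q}e_pe'_q$ satisfies
\begin{equation}\label{skew}
\ef e{e'}-\ef{e'}e=m(e)\wedge m(e').
\end{equation}

Choose integral linear forms $\kappa,\Theta$ on $\Z^2$ such that all $\kappa(m_i)$ are positive and $\Theta/\kappa$ increases counterclockwise. The slope of $e$ is $\Theta(m(e))/\kappa(m(e))$. A representation is semistable (stable) if all its nonzero proper subrepresentations have weakly (strictly) smaller slope. In the bipartite case this is the stability of \cite{RW}.

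Let $R_e$ be the space of complex representations of dimension vector $e$, with base change group $G_e$ and semistable locus $R^\sst_e$. The moduli space $M^\sst_e$ is projective. Its stable locus $M^\st_e$ is empty or smooth of dimension $1-\ef ee$. All cohomology has rational coefficients. Put $I_e=IH^*(M^\sst_e)$ if $M_e^\st\neq\emptyset$, and $I_e=0$ otherwise. For a symmetry $\tau$ fixing $e$, define
\[
\Omega_e(\tau;v)=\sum_k\tr(\tau|I_e^k)\,v^{1-\ef ee-k}.
\]

Let $\lambda$ be an integral linear form on $\Z^2$ with all $\lambda(m_i)\geq0$. A \emph{framing} of a semistable representation $V$ is a choice of $\lambda(m_i)$ vectors in each $V_{i,\alpha}$. These vectors generate a subobject of $V$ in the abelian category of semistable representations of the slope of $V$. The framed representation is \emph{stable} if this subobject is $V$. Stable framed representations have no nontrivial automorphisms, and have a smooth projective moduli space $M_e^\lambda$ \cite{ER}. In the bipartite case, the forms $\lambda(a,b)=b$ and $\lambda(a,b)=a$ give the spaces $M^{\rm b}$ and $M^{\rm f}$ of \cite{RW}.

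\section{Wall-crossing for traces}\label{wc}

For a variety $X$ with compatible actions of $G_d$ and $\sigma$, put
\[
P(X)=\sum_k(-1)^k\tr(\sigma|H^k_{G_d}(X))\,v^{-k}.
\]
We define $P(M_d^\lambda)$ in the same way, using ordinary cohomology.

\begin{lem}\label{add}
Let $X$ be smooth and partitioned into finitely many smooth, connected, locally closed, $G_d$-stable strata, which are permuted by $\sigma$. Assume the following.
\begin{enumerate}
\item There is a $\sigma$-invariant real function on the set of strata such that $\overline S\setminus S$ meets only strata with larger value than $S$.
\item The equivariant Euler class of the normal bundle of each stratum is not a zero divisor.
\end{enumerate}
Then $P(X)=\sum_{\sigma S=S}v^{-2\codim S}P(S)$.
\end{lem}

\begin{proof}
The strata of maximal value are closed and disjoint. Let $X'$ be their complement. By the second assumption, the Gysin sequence splits into short exact sequences
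\[
0\to\bigoplus_SH_{G_d}^{k-2\codim S}(S)\to H^k_{G_d}(X)\to H^k_{G_d}(X')\to0 .
\]
These are $\sigma$-equivariant, and summands moved by $\sigma$ do not contribute to the trace. The claim follows by induction.
\end{proof}

We verify the second assumption by the criterion of \cite[Proposition 13.4]{AB}. It says that an equivariant Euler class is not a zero divisor if a central torus acts trivially on the base and without zero weights on the fibres.

\begin{prop}\label{HN}
For all primitive $m$, we have $F_m=1+\sum_{d\in\Lambda_m}v^{-\ef dd}P(R_d^\sst)Z^d$.
\end{prop}

\begin{proof}
We compute $\sum_dv^{-\ef dd}P(R_d)Z^d$ in two ways.

First, $H^*_{G_d}(R_d)=\bigotimes_iH^*(B{\rm GL}_{d_i})^{\otimes r_i}$, and $\sigma$ permutes the factors cyclically. Hence $P(R_d)=\prod_i\prod_{j=1}^{d_i}(1-v^{-2jr_i})^{-1}$. The direction of the arrows gives
\[
v^{-\ef dd}Z^d=v^{-r_1d_1^2}(s_1z^{r_1m_1})^{d_1}\cdots v^{-r_nd_n^2}(s_nz^{r_nm_n})^{d_n}.
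\]
Now use Euler's identity
\[
\sum_{c\geq0}\frac{t^{c^2}y^c}{(1-t^2)\cdots(1-t^{2c})}=\prod_{j\geq0}(1+t^{2j+1}y)=\exp\sum_{\ell\geq1}\frac{(-1)^{\ell-1}y^\ell}{\ell(t^{-\ell}-t^\ell)}
\]
with $t=v^{-r_i}$. It shows that our series is $E_1\cdots E_n$.

Second, consider the Harder-Narasimhan stratification of $R_d$ \cite{ReHNS}. Its strata are indexed by decompositions $d=e^1+\dots+e^t$ with decreasing slopes. Such a stratum has codimension $-\sum_{p<q}\ef{e^p}{e^q}$. It is induced, along a parabolic subgroup, from a vector bundle over $\prod_pR^\sst_{e^p}$. Its equivariant cohomology is therefore $\bigotimes_pH^*_{G_{e^p}}(R^\sst_{e^p})$. The torus $(\C^*)^t$ acts trivially on $\prod_pR^\sst_{e^p}$. The normal spaces are quotients of spaces of off-diagonal blocks, so they have no zero weights.

A representation in the closure of the stratum has a filtration of type $(e^1,\dots,e^t)$. Its Harder-Narasimhan polygon in the $(\kappa,\Theta)$-plane lies weakly above the polygon of this type. If the two polygons agree, the filtration is the Harder-Narasimhan filtration. So the area of the polygon is a function as required in Lemma \ref{add}.

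A stratum is $\sigma$-stable exactly if all $e^p$ are invariant, and then the tensor decomposition of its cohomology is $\sigma$-equivariant. Lemma \ref{add} and (\ref{skew}) give
\[
v^{-\ef dd}P(R_d)Z^d=\sum_{(e^1,\dots,e^t)}\ \prod_{p=1}^tv^{-\ef{e^p}{e^p}}P(R^\sst_{e^p})Z^{e^p},
\]
where the sum runs over invariant types. The proposition follows from the uniqueness of (\ref{fact}).
\end{proof}

The same exact sequences show, for every $e$, that $H^*_{G_e}(R_e^\sst)$ is a quotient of $H^*(BG_e)$. In particular, it vanishes in odd degrees.

\begin{prop}\label{fr}
For all primitive $m$, we have
\[
1+\sum_{d\in\Lambda_m}v^{-\ef dd}P(M^\lambda_d)Z^d=\exp\sum_{d\in\Lambda_m}(1-v^{-2\lambda(m(d))})h_dZ^d .
\]
\end{prop}

\begin{proof}
Stratify the space $R^\sst_d\times\C^{\lambda(m(d))}$ of framed semistable representations $V$ by the dimension vector $e$ of the subobject $U$ generated by the framing. Put $e'=d-e$. Consider the block triangular framed representations whose subobject is stable framed of dimension vector $e$ and whose quotient is semistable. The space induced from these along the parabolic subgroup maps bijectively onto the stratum, and this map is proper over the complement of the strata with smaller $e$. It is also unramified, since a homomorphism $U\to V/U$ killing the framing is zero.

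Thus the stratum is smooth of codimension $\lambda(m(e'))-\ef e{e'}$, with equivariant cohomology $H^*(M_e^\lambda)\otimes H^*_{G_{e'}}(R^\sst_{e'})$. The scalars of $V/U$ act with weight one on its normal spaces. Lemma \ref{add} applies with the function $-\sum_pe_p$, and gives
\[
P(R^\sst_d)=\sum_{e+e'=d}v^{2\ef e{e'}-2\lambda(m(e'))}P(M_e^\lambda)P(R^\sst_{e'}),
\]
where $e,e'\in\Lambda_m\cup\{0\}$. By (\ref{skew}), the Euler form is symmetric on $\Lambda_m$ and $Z^eZ^{e'}=Z^d$. So, by Proposition \ref{HN}, $F_m$ is the product of the left hand side of the claim and the series obtained from $F_m$ by $Z^d\mapsto v^{-2\lambda(m(d))}Z^d$.
\end{proof}

\section{Orbifold GW/Kronecker correspondence}\label{main}

\begin{thm}\label{framed}
For all levels and all primitive $m$, we have
\[
f_m^{\lambda(m)}=\exp\Big(\lambda(m)\sum_{d\in\Lambda_m}k(d)N[d]Z^d\Big)=1+\sum_{d\in\Lambda_m}\chi\big((M_d^\lambda)^\sigma\big)Z^d .
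\]
\end{thm}

\begin{proof}
Let $v\to1$ in Proposition \ref{fr} and use Theorem \ref{GW}. The value of $P(M^\lambda_d)$ at $v=1$ is the Lefschetz number of $\sigma$. Since $\sigma$ has finite order, this is the Euler characteristic of its fixed locus.
\end{proof}

The unframed version also involves dimension vectors which are not $\sigma$-invariant.

\begin{thm}\label{allgenus}
For all levels and all $0\neq d\in\N^n$, we have
\begin{equation}\label{hd}
h_d=\sum_{(j,e)}\frac{(-1)^{\ef e{d-e}}}{j}\,\frac{\Omega_e(\sigma^j;v^j)}{v^j-v^{-j}},
\end{equation}
where the sum runs over all $j\geq1$ and all dimension vectors $e$ with $e+\sigma e+\dots+\sigma^{j-1}e=d$. Consequently,
\[
\sum_{g\geq0}N_g[d]\hbar^{2g-1}=\sum_{(j,e)}\frac{(-1)^{\ef e{d-e}}}{j}\,\frac{\Omega_e(\sigma^j;v^j)}{2\sin(j\hbar/2)}
\]
for $v=e^{\sqrt{-1}\hbar/2}$, and
\[
N[d]=\sum_{(j,e)}\frac{(-1)^{\ef e{d-e}}}{j^2}\tr(\sigma^j|I_e).
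\]
\end{thm}

Since $\sigma d=d$, every pair $(j,e)$ satisfies $\sigma^je=e$, so the traces are defined.

For the proof, fix $m$ and consider $\mathcal H=\bigoplus_eH^*_{G_e}(R_e^\sst)$, where $e$ runs over all dimension vectors with $m(e)\in\N m$. This is an algebra under the Hall product of \cite{KS}. It is graded by $e$ and by weight, a class of degree $k$ having weight $k+\ef ee$. The Euler form is symmetric on these dimension vectors, which is the genericity hypothesis of \cite{DM}. We need the following case of the integrality and PBW theorems proved there.

\begin{thm}[{\cite[Theorems A, C and D]{DM}, for zero potential}]\label{PBW}
The perverse filtration on $\mathcal H$ defined by the maps $[R_e^\sst/G_e]\to M_e^\sst$ is multiplicative, and for $e\neq0$ its first step is canonically $I_e$. Let $u$ be the first Chern class of the determinant of the tautological representation. Then $\gr\mathcal H$ is the algebra generated by the spaces $\mathcal V_e=I_e\otimes\Q[u]$, subject only to the relations
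\[
ab=(-1)^{\ef e{e'}}ba\qquad(a\in\mathcal V_e,\ b\in\mathcal V_{e'}).
\]
\end{thm}

In \cite{DM} the sign is $(-1)^{\ef e{e'}+\ef ee\ef{e'}{e'}}$ times the Koszul sign of the weights. It takes the above form because $\mathcal H$ has no odd cohomology.

\begin{proof}[Proof of Theorem \ref{allgenus}]
The Hall product is defined by pull-back and proper push-forward, so $\sigma$ acts on $\mathcal H$ by an algebra automorphism. It preserves the perverse filtration and the class $u$. On the spaces $I_e$ it induces the natural maps of intersection cohomology, since an isomorphism of intersection complexes is determined by its restriction to the stable locus. By Proposition \ref{HN}, $F_m$ is the generating series of the traces of $\sigma$ on $\gr\mathcal H$, with weight $w$ recorded by $v^{-w}$.

By Theorem \ref{PBW}, this series is a product over the $\sigma$-orbits of dimension vectors. Consider an orbit $e,\sigma e,\dots,\sigma^{c-1}e$ of length $c$ and with sum $\delta$. Let $S^p\mathcal V_e$ denote the symmetric power if $\ef ee$ is even, and the exterior power otherwise. In the subalgebra belonging to the orbit, only the summands
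\[
S^p\mathcal V_e\cdot S^p\mathcal V_{\sigma e}\cdots S^p\mathcal V_{\sigma^{c-1}e}
\]
contribute to the trace. On such a summand,
\[
\sigma(a_0\cdots a_{c-1})=(-1)^{p\ef e{\delta-e}}\,\sigma(a_{c-1})\sigma(a_0)\cdots\sigma(a_{c-2}).
\]
Up to this sign, the graded trace is therefore that of $\sigma^c$ on $S^p\mathcal V_e$, with $v$ replaced by $v^c$.

The graded trace of $\sigma^{c\ell}$ on $\mathcal V_e$ is $\Omega_e(\sigma^{c\ell};v)/(v-v^{-1})$. By the usual formula for traces on symmetric and exterior algebras, the logarithm of the contribution of the orbit is
\[
\sum_{\ell\geq1}\frac{(-1)^{\ell\ef e{\delta-e}+(\ell-1)\ef ee}}{\ell}\,
\frac{\Omega_e(\sigma^{c\ell};v^{c\ell})}{v^{c\ell}-v^{-c\ell}}\,Z^{\ell\delta}.
\]
Put $j=c\ell$ and $d=\ell\delta$. The exponent of $-1$ equals $\ef e{d-e}$, and $1/\ell=c/j$. So the $\ell$-th term is the sum of the $c$ equal terms of (\ref{hd}) indexed by $j$ and a member of the orbit. Summing over all orbits proves (\ref{hd}). The other two formulas follow from Theorem \ref{GW}.
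\end{proof}

\begin{cor}\label{converse}
Let $e$ be a dimension vector of $Q$. The graded representation $I_e$ of the group of symmetries fixing $e$ is determined by the Gromov-Witten invariants of the orbifold blow-ups in the directions $m_i$.
\end{cor}

\begin{proof}
Every symmetry $\tau$ is of the form $\sigma$, with its cycle lengths as levels. If $\tau e=e$, then $\Omega_e(\tau;v)$ gives the term $j=1$ in (\ref{hd}) for $d=e$. The other terms involve smaller dimension vectors, so they are known by induction.
\end{proof}

\section{Fixed loci and functional equations}\label{fix}

Let $\nu$ be a common multiple of the levels. Define a quiver $\check Q$ with vertices $(i,\beta)$ for $\beta\in\Z/(\nu/r_i)$. For $i<j$ it has $\gcd(r_i,r_j)\,m_i\wedge m_j$ arrows from $(j,\beta')$ to $(i,\beta)$ if $\beta\equiv\beta'$ modulo $\nu/\lcm(r_i,r_j)$, and none otherwise.

For a dimension vector $\check d$ of $\check Q$, we write $\check d\mapsto d$ if $d_i=\sum_\beta\check d_{i,\beta}$ for all $i$. We give $\check d$ the slope of $d$. A framing for $\check Q$ consists of $\lambda(m_i)$ vectors at each vertex $(i,0)$, and none at the other vertices.

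\begin{lem}\label{dual}
Representations of $\check Q$ are the same as representations of $Q$ which are equivariant for $\Gamma=\Z/\nu$, acting through $\sigma$. This identification respects semistability, and induces a bijective morphism
\[
\coprod_{\check d\mapsto d}M^\lambda_{\check d}(\check Q)\longrightarrow(M^\lambda_d)^\sigma .
\]
\end{lem}

\begin{proof}
The stabilizer $\Gamma_i$ of the vertex $(i,0)$ of $Q$ has character group $\Z/(\nu/r_i)$. For an equivariant representation $V$, let $\check V_{i,\beta}\subset V_{i,0}$ be the eigenspaces of $\Gamma_i$. Then
\[
V_i:=\bigoplus_\alpha V_{i,\alpha}=\bigoplus_\beta\check V_{i,\beta}\otimes{\rm Ind}_{\Gamma_i}^\Gamma\beta .
\]
The arrows of $Q$ combine to $m_i\wedge m_j$ linear maps $V_j\to V_i$, and equivariance means that these are $\Gamma$-linear. The induced representation is the sum of the characters in $\Z/\nu$ congruent to $\beta$ modulo $\nu/r_i$. Two such residue classes share $\gcd(r_i,r_j)$ elements if $\beta\equiv\beta'$ modulo $\nu/\lcm(r_i,r_j)$, and none otherwise. This proves the first claim. The second holds because the Harder-Narasimhan filtration is unique, hence $\Gamma$-stable.

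A $\sigma$-fixed stable framed representation has a unique isomorphism with its translate. Its $\nu$-th power is the identity, since there are no other automorphisms. So there is a unique equivariant structure permuting the framing vectors. Such a framing amounts to $\lambda(m_i)$ vectors in $V_{i,0}^{\Gamma_i}=\check V_{i,0}$. The subobject it generates is $\Gamma$-stable, so the two notions of framed stability agree. The resulting bijection is induced by linear maps of representation spaces, and is therefore a morphism.
\end{proof}

Theorem \ref{framed} thus expresses the orbifold invariants by Euler characteristics of ordinary framed quiver moduli. For the unframed ones, put
\[
\chi[d]=\frac1\nu\sum_{\check d\mapsto d}\chi(M^\st_{\check d}(\check Q))\in\Q .
\]

\begin{thm}\label{fe}
We have $f_m=\prod_{d\in\Lambda_m}(R^d)^{k(d)\chi[d]}$, where the series $R^d$ with constant term one are determined by
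\[
R^d=\Big(1-Z^d\prod_{e\in\Lambda_m}(R^e)^{-\ef de\chi[e]}\Big)^{-1}.
\]
\end{thm}

\begin{proof}
Choose $\lambda$ positive on all $m_i$. Let $\check w$ be the corresponding framing vector of $\check Q$, and write $\chi(\check e)=\chi(M^\st_{\check e}(\check Q))$. We apply the main result of \cite{ReFE}, in the form \cite[Theorem 4.5]{RW}, to $\check Q$. We use the stability $\check d\mapsto m\wedge m(d)$ and slope zero, and specialize the monomial of $\check d$ to $Z^d$. Together with Theorem \ref{framed} and Lemma \ref{dual}, this gives
\[
f_m^{\lambda(m)}=\prod_{\check d}(R^{\check d})^{\chi(\check d)\,\check w\cdot\check d},\qquad
R^{\check d}=\Big(1-Z^d\prod_{\check e}(R^{\check e})^{-\chi(\check e)\ef{\check d}{\check e}}\Big)^{-1}.
\]
The map $(i,\beta)\mapsto(i,\beta+1)$ extends to an automorphism of $\check Q$. Hence the vector $\sum_{\check e\mapsto e}\chi(\check e)\check e$ is invariant under it, and has entry $r_ie_i\chi[e]$ at every vertex $(i,\beta)$. For $i<j$, there are $r_j\,m_i\wedge m_j$ arrows in total from a given $(j,\beta')$ to the vertices $(i,\beta)$. It follows that
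\[
\sum_{\check e\mapsto e}\chi(\check e)\ef{\check d}{\check e}=\ef de\chi[e],\qquad
\sum_{\check e\mapsto e}\chi(\check e)\,\check w\cdot\check e=\lambda(m)k(e)\chi[e].
\]
By the first identity, $R^{\check d}=R^d$ solves the system above, and the solution is unique. The second identity then gives the formula for $f_m$.
\end{proof}

\section{Coprime case}\label{cop}

If $k(d)=1$, semistability and stability coincide, and $M=M_d^\st$ is smooth and projective.

\begin{cor}\label{coprime}
If $k(d)=1$, then
\[
N[d]=\chi(M^\sigma)=\chi[d],\qquad
\sum_{g\geq0}N_g[d]\hbar^{2g-1}=\frac{\Omega_d(\sigma;e^{\sqrt{-1}\hbar/2})}{2\sin(\hbar/2)} .
\]
If $M\neq\emptyset$, then $1\leq N[d]\leq\chi(M)$.
\end{cor}

\begin{proof}
A pair $(j,e)$ in Theorem \ref{allgenus} satisfies $j\,m(e)=m(d)$, so $j=1$. This gives the formula in all genera, and shows that $N[d]=\tr(\sigma|H^*(M))=\chi(M^\sigma)$. The trace is at most $\dim H^*(M)=\chi(M)$. The coefficient of $Z^d$ in Theorem \ref{fe} gives $N[d]=\chi[d]$.

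The spaces $M^\st_{\check d}(\check Q)$ with $\check d\mapsto d$ are smooth and projective without odd cohomology \cite{ReHNS}. It remains to see that one of them is nonempty if $M$ is. Since $M$ is unirational, the holomorphic Lefschetz number of $\sigma$ is $1$, so $\sigma$ fixes some stable representation $V$. An isomorphism of $V$ with its translate can be rescaled so that its $\nu$-th power is the identity. By Lemma \ref{dual}, this gives a semistable, hence stable, representation of $\check Q$.
\end{proof}

\section{General commutator formula}\label{gen}

We now let the levels vary. For $0\neq\gamma\in\N^n$, let $Q_\gamma$ be the quiver of Section \ref{qa} with $\gamma_i$ vertices of index $i$. Its moduli space $Y_\gamma=M^\sst_\one(Q_\gamma)$ for the dimension vector $\one=(1,\dots,1)$ is a projective toric variety with an action of $S_\gamma=\prod_iS_{\gamma_i}$. For $m_1=(1,0)$ and $m_2=(0,1)$, the polytope of $Y_{(p,q)}$ consists of the nonnegative $p\times q$ matrices with row sums $q$ and column sums $p$.

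We write $I(\gamma)$ for the space $I_\one$ of $Q_\gamma$. It vanishes if $Q_\gamma$ has several vertices and no arrows. Put
\[
m_\gamma=\sum_i\gamma_im_i,\qquad|\gamma|=\sum_i\gamma_i,\qquad
\varepsilon_\gamma=(-1)^{|\gamma|+\sum_{i<j}\gamma_i\gamma_j\,m_i\wedge m_j}.
\]
A dimension vector $e$, on any number of vertices $(i,\alpha)$, has \emph{type} $\gamma$ if $\sum_\alpha e_{i,\alpha}=\gamma_i$ for all $i$. In this case $(-1)^{\ef ee}=\varepsilon_\gamma$.

Consider symmetric functions in $n$ alphabets $\xi_i=(\xi_{i,1},\xi_{i,2},\dots)$, with power sums $p_j(\xi_i)$ and Hall pairing $(\ ,\ )$. Let $\psi_j$ raise $v$ and all $\xi_{i,\alpha}$ to the $j$-th power. For $w\in S_\gamma$ put $p_w=\prod_Cp_{|C|}(\xi_{i(C)})$, where $C$ runs over the cycles of $w$ and $i(C)$ is the index of the vertices in $C$. The graded Frobenius characteristic of $I(\gamma)\otimes\sgn$ is
\[
\Phi_\gamma=\frac1{|S_\gamma|}\sum_{w\in S_\gamma}\sgn(w)\,\Omega_\one(w;v)\,p_w .
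\]

\begin{thm}\label{ab}
We have $\Phi_\gamma=\sum_e\Omega_e(1;v)\,\xi^e$, summed over all $e$ of type $\gamma$. Moreover,
\begin{equation}\label{univ}
\prod_{i=1}^n\exp\sum_{j\geq1}\frac{(-1)^{j-1}p_j(\xi_i)}{j(v^j-v^{-j})}z^{jm_i}
=\prod_\gamma\exp\sum_{j\geq1}\frac{\varepsilon_\gamma^{j-1}\psi_j\Phi_\gamma}{j(v^j-v^{-j})}z^{jm_\gamma},
\end{equation}
where the factors on the right are in clockwise order of the $m_\gamma$.
\end{thm}

\begin{proof}
Put $\Phi'_\gamma=\sum_e\Omega_e(1;v)\xi^e$, a symmetric function. Apply (\ref{fact}) and (\ref{hd}) with one point of level one for each variable $\xi_{i,\alpha}$, and let the number of variables grow. This proves (\ref{univ}) with $\Phi'$ in place of $\Phi$. It remains to show that
\begin{equation}\label{char}
\Omega_\one(w;v)=\sgn(w)\,(\Phi'_\gamma,p_w)\qquad\text{for all }w\in S_\gamma .
\end{equation}
We use induction on $|\gamma|$. Regard $w$ as the automorphism $\sigma$, with one point of level $|C|$ and one variable $s_C$ for each cycle $C$. Define a $\Q(v)$-algebra homomorphism $\rho$ by
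\[
\rho(p_j(\xi_i))=\sum_C(-1)^{j+j/|C|}\,|C|\,s_C^{j/|C|},
\]
summed over the cycles with $i(C)=i$ whose length divides $j$. It sends the left hand side of (\ref{univ}) to the left hand side of (\ref{fact}) for these levels. For any symmetric function $\Phi$, the coefficient of $\prod_Cs_C$ in $\rho(\Phi)$ is $\sgn(w)(\Phi,p_w)$, as one checks on products of power sums. The uniqueness of (\ref{fact}) thus gives
\begin{equation}\label{two}
h_\one=\sum_{j|\gamma}\frac{\varepsilon_{\gamma/j}^{j-1}\sgn(w)}{j(v^j-v^{-j})}\,(\psi_j\Phi'_{\gamma/j},p_w).
\end{equation}

We compare the terms with a given $j>1$ in (\ref{two}) and (\ref{hd}). Both vanish unless $j$ divides the lengths of all cycles of $w$. Suppose it does, and let $c$ be the number of cycles. Then there are $j^c$ pairs $(j,e)$ in (\ref{hd}). For each, the support of $e$ is a copy of $Q_{\gamma/j}$, on which $w^j$ acts as a permutation $w'$ with cycle lengths $|C|/j$. By induction,
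\[
(\psi_j\Phi'_{\gamma/j},p_w)=j^c\,\psi_j\big((\Phi'_{\gamma/j},p_{w'})\big)=j^c\sgn(w')\,\Omega_e(w^j;v^j).
\]
The $j$ translates of $e$ have the same type and disjoint supports. Hence $\ef e{\one-e}=(j-1)(\ef ee-|\gamma|/j)$. Since $\sgn(w)\sgn(w')=(-1)^{(j-1)|\gamma|/j}$, the signs agree as well. So the terms with $j>1$ coincide. The terms with $j=1$ must then coincide too, which is (\ref{char}).
\end{proof}

We restate this in terms of representations. Let $U_1,\dots,U_n$ be finite-dimensional vector spaces, and put $G=\prod_i{\rm GL}(U_i)\times{\rm SL}_2$. We consider finite-dimensional representations $W$ of $G$ which are polynomial and homogeneous of positive degree for $\prod_i{\rm GL}(U_i)$. The character $\ch W$ is a function of the eigenvalues $\xi_{i,\alpha}$ and $v^{\pm1}$. For $m=(a,b)\neq0$ put
\[
\epsilon(m)=(-1)^{ab+a+b}=(-1)^{\gcd(a,b)},\qquad
E(W,m)=\exp\sum_{j\geq1}\frac{\epsilon(m)^{j-1}\psi_j\ch W}{j(v^j-v^{-j})}z^{jm}.
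\]
Let $m'_1,\dots,m'_t\in\Z^2$ lie in an open half-plane, in counterclockwise order; they need not be primitive. Form the spaces $I(\gamma)$, for $\gamma\in\N^t$, with respect to these vectors. By hard Lefschetz for an invariant ample class, $I(\gamma)$ is a representation of $S_\gamma\times{\rm SL}_2$. For representations $W_1,\dots,W_t$ as above, define
\[
\Sf_\gamma(W_1,\dots,W_t)=\big(I(\gamma)\otimes W_1^{\otimes\gamma_1}\otimes\dots\otimes W_t^{\otimes\gamma_t}\big)^{S_\gamma}.
\]
Here a transposition acts on $W_i^{\otimes\gamma_i}$ by $\epsilon(m'_i)$ times the exchange of two factors, and ${\rm SL}_2$ acts diagonally.

\begin{prop}\label{schur}
We have
\[
E(W_1,m_1')\cdots E(W_t,m_t')=\prod_\gamma E(\Sf_\gamma(W_1,\dots,W_t),m'_\gamma),
\]
where the factors on the right are in clockwise order.
\end{prop}

\begin{proof}
Apply the $\Q(v)$-algebra homomorphism $p_j(\xi_i)\mapsto(-\epsilon(m'_i))^{j-1}\psi_j\ch W_i$ to (\ref{univ}) for the vectors $m_i'$. The left hand side becomes the required product. By the character formula for invariants, $\Phi_\gamma$ is sent to $\ch\Sf_\gamma(W)$. Since $j|C|-1=(j-1)|C|+(|C|-1)$, the function $\psi_j\Phi_\gamma$ is sent to
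\[
\prod_i(-\epsilon(m_i'))^{(j-1)\gamma_i}\,\psi_j\ch\Sf_\gamma(W).
\]
Finally, the rule $\epsilon(m+m')=(-1)^{m\wedge m'}\epsilon(m)\epsilon(m')$ gives $\varepsilon_\gamma\prod_i(-\epsilon(m_i'))^{\gamma_i}=\epsilon(m'_\gamma)$.
\end{proof}

Evaluate characters at a tuple $A$ of endomorphisms $A_i$ of the $U_i$, whose entries are formal variables. For primitive $m$ and $k\geq1$, the computation behind (\ref{classical}) shows that conjugation by $E(W,km)$ tends to $T_{m,f}$, where
\begin{equation}\label{limit}
f=\exp\sum_{j\geq1}\frac{k(-1)^{k(j-1)}}{j}\tr(A^j|W)z^{jkm}=\det\big(1-(-z^m)^kA\,\big|\,W\big)^{(-1)^{k-1}k}.
\end{equation}
Proposition \ref{schur} therefore has the following limit.

\begin{cor}\label{det}
We have
\[
T_{(1,0),\det(1+xA_1)}\,T_{(0,1),\det(1+yA_2)}=\prod_{b/a\text{ decreasing}}T_{(a,b),f_{(a,b)}},
\]
where
\[
f_{(a,b)}=\prod_{k\geq1}\det\big(1-(-x^ay^b)^kA\,\big|\,\Sf_{(ka,kb)}(U_1,U_2)\big)^{(-1)^{k-1}k}.
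\]
\end{cor}

Both sides depend only on the coefficients of the two characteristic polynomials, which can be specialized freely. So this computes the commutator for any two incoming functions. Diagonal matrices give the case of \cite[Theorem 6.1]{RW}, and monomial matrices give the orbifold case.

\section{Arbitrary directions}\label{arb}

Now let $m_1,\dots,m_n$ be arbitrary primitive vectors. For each $\gamma\in\N^n$ with $m_\gamma\neq0$, we construct a representation $B_\gamma$ of $G$ of multidegree $\gamma$.

Choose $\theta\in\R^n$ with coordinates linearly independent over $\Q$. For $p\in\R^2$, consider the lattice
\[
K_p=\{\gamma\in\Z^n:\ m_\gamma\wedge p=\theta\cdot\gamma\}.
\]
The map $\gamma\mapsto m_\gamma$ is injective on $K_p$, so $|\gamma|$ is a linear function of $m_\gamma$ there. Hence the vectors $m_\delta$, for $\delta$ in $K_p^+=(K_p\cap\N^n)\setminus\{0\}$, lie in an open half-plane. The points $p$ with $\gamma\in K_p$ form a line $L_\gamma$, which we orient by its direction $m_\gamma$.

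Put $U_\gamma=U_i$ if $\gamma$ is the $i$-th unit vector, and $U_\gamma=0$ otherwise. For $p\in L_\gamma$ define, by induction on $|\gamma|$,
\[
J_\gamma(p)=\bigoplus_c\Sf_c\big((W_\delta(p))_\delta\big),\qquad
W_\gamma(p)=U_\gamma\oplus\bigoplus_{p'<p}J_\gamma(p').
\]
The first sum runs over all decompositions $\gamma=\sum_{\delta\in K_p^+}c_\delta\delta$ with $c_\delta\in\N$ and $\sum c_\delta\geq2$, and $\Sf_c$ is formed with respect to the vectors $m_\delta$. A summand vanishes unless two of the vectors involved are not parallel. So $J_\gamma(p)=0$ for all but finitely many $p$. We put
\[
B_\gamma=U_\gamma\oplus\bigoplus_{p\in L_\gamma}J_\gamma(p).
\]

\begin{thm}\label{alldir}
Let $m_1,\dots,m_n$ be arbitrary primitive vectors.
\begin{enumerate}
\item For the incoming functions $\det(1+z^{m_i}A_i)$, the outgoing function in the primitive direction $m$ is
\[
f_m=\prod_{k\geq1}\ \prod_{m_\gamma=km}\det\big(1-(-z^m)^kA\,\big|\,B_\gamma\big)^{(-1)^{k-1}k}.
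\]
\item For levels $r_i$, take $\dim U_i=r_i$ and $A_i\in{\rm GL}(U_i)$ with $\det(1+tA_i)=1+t^{r_i}$. Let $A_\hbar\in G$ consist of the $A_i$ and ${\rm diag}(v,v^{-1})$, where $v=e^{\sqrt{-1}\hbar/2}$. If $m(d)\neq0$ and $\gamma=(r_id_i)_i$, then
\[
\sum_{g\geq0}N_g[d]\hbar^{2g-1}=\sum_{j|\gamma}\frac{(-1)^{(j-1)k(d)/j}}{j}\,\frac{\tr(A_\hbar^j|B_{\gamma/j})}{2\sin(j\hbar/2)}.
\]
\item If the $m_i$ lie in an open half-plane, then $B_\gamma\cong\Sf_\gamma(U_1,\dots,U_n)$.
\end{enumerate}
\end{thm}

\begin{proof}
Work modulo terms of degree greater than $D$ in the $\xi_{i,\alpha}$. The lines $L_\gamma$ with $|\gamma|\leq D$ form a finite arrangement. Label each edge by the product of the commuting elements $E(W_\gamma(p),m_\gamma)$, where $p$ is an interior point of the edge and $L_\gamma$ contains it.

At a vertex $p$, the representation on $L_\gamma$ changes from $W_\gamma(p)$ to $W_\gamma(p)\oplus J_\gamma(p)$. The latter is the sum of the spaces $\Sf_c((W_\delta(p))_\delta)$ over all decompositions of $\gamma$, including the trivial one. Since $E$ turns direct sums into products, Proposition \ref{schur} says that the clockwise product of the outgoing labels and the inverted incoming labels around $p$ is $1$. The same then holds around a large circle.

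This circle meets the incoming labels $E(U_i,m_i)$ and the outgoing labels $E(B_\gamma,m_\gamma)$. Labels of parallel edges commute. Letting $D$ grow, we see that these elements, placed on rays through the origin, satisfy the consistency condition of Section \ref{tv}. The first claim follows by (\ref{limit}).

For the second claim, evaluate at matrices with $\det(1+tA_i)=1+s_it^{r_i}$. Then $\tr A_i^j$ is $(-1)^{j+\ell}r_is_i^\ell$ if $j=\ell r_i$, and zero if $r_i\nmid j$. So $E(U_i,m_i)$ becomes $E_i$. A symmetric polynomial of multidegree $\gamma$ becomes a multiple of $s^d$ if $\gamma=(r_id_i)_i$, and zero if $\gamma$ is not of this form. By the uniqueness of the $h_d$, the term $h_ds^d$ is the value of
\[
\sum_{j|\gamma}\frac{\epsilon(m_{\gamma/j})^{j-1}\,\psi_j\ch B_{\gamma/j}}{j(v^j-v^{-j})}.
\]
Now set all $s_i=1$ and apply Theorem \ref{GW}.

In the situation of the third claim, Proposition \ref{schur} gives a second consistent choice of outgoing elements, with $\Sf_\gamma(U)$ in place of $B_\gamma$. By uniqueness and induction on $|\gamma|$, the characters agree.
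\end{proof}

\begin{rem}
The theorem also says something about ordinary blow-ups, with $\dim U_i$ points in the direction $m_i$. The refined BPS polynomial \cite[Section 8]{Bou} of the class with multiplicities $e_{i,\alpha}$ is, up to sign, the ${\rm SL}_2$-character of the weight space of weight $e$ in $B_\gamma$. If $e_{i,\alpha}>e_{i,\alpha'}$, the operator in $\mathfrak{gl}(U_i)$ which moves one unit of weight from $\alpha$ to $\alpha'$ is injective on this space. So this change of multiplicities adds the character of an ${\rm SL}_2$-representation to the polynomial. This refines the positivity proved in \cite{DMa} for these factorizations.
\end{rem}

\section{Examples}\label{exs}

In both examples $n=2$, $m_1=(1,0)$ and $m_2=(0,1)$.

\begin{ex}
Take coprime levels $r_1=a$, $r_2=b$ and $d=(1,1)$, so that $M=Y_{(a,b)}$. Modulo $s_1^2$ and $s_2^2$, the factorization (\ref{fact}) is a single commutator, and Corollary \ref{coprime} gives
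\[
\Omega_d(\sigma;v)=\frac{(v^{ab}-v^{-ab})(v-v^{-1})}{(v^a-v^{-a})(v^b-v^{-b})}.
\]
Thus the graded trace of the cyclic permutation of rows and columns on $H^*(Y_{(a,b)})$ is the Alexander polynomial of the $(a,b)$ torus knot, evaluated at $v^2$. We get $N[d]=1$, whereas the quiver of \cite[Section 13]{RW} has moduli space $\mathbb P^{ab-1}$.

For $(a,b)=(2,3)$ this can be checked directly. The variety $M$ is the del Pezzo surface of degree six. The automorphism $\sigma$ fixes none of its six toric divisors and has trace $1$ on the character lattice. So it has trace $-1$ on $H^2(M)$, in agreement with $\Omega_d(\sigma;v)=v^2-1+v^{-2}$.
\end{ex}

\begin{ex}
Take $r_1=1$, $r_2=4$ and $d=(2,1)$, so that $m(d)=(2,4)$. Here $Q$ is the four subspace quiver and $M_d^\sst=\mathbb P^1$. Apart from $(1,d)$, Theorem \ref{allgenus} has two terms, with $j=2$ and $e=(1;1,0,1,0)$ or $(1;0,1,0,1)$. For both, the moduli space is a point and $\ef e{d-e}=-1$. Hence
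\[
\sum_{g\geq0}N_g[d]\hbar^{2g-1}=\frac{\cos(\hbar/2)}{\sin(\hbar/2)}-\frac1{2\sin\hbar},\qquad N[d]=\frac32 .
\]
For $\nu=4$, the quiver $\check Q$ has one source and four sinks. Exactly six vectors $\check d\mapsto d$ admit a stable representation, and it is unique in each case. So $\chi[d]=6/4$, and Theorem \ref{fe} gives the same value of $N[d]$.
\end{ex}

\end{document}
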